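\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{case1}{Case 1}
\newtheorem*{case2}{Case 2}
\newtheorem*{case3}{Case 3}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Core}{core}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Jordan--H\"older theorems for $G$-sets]
{Jordan--H\"older theorems for transitive $G$-sets having an element with $k$ cycles}
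\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite transitive permutation group containing an element
with $k$ cycles. We prove that any two maximal chains of groups between a
point-stabilizer and $G$ have the same indices, apart from $O(\log k)$ of
them, and that a discrepancy can only involve powers of integers of size
$O(k^3)$ or a regrouping of powers of one integer. Both bounds are optimal
up to the constant factor. For $k=3$ we determine all discrepancies: they
come from just two groups, of degrees $12$ and $18$.
\end{abstract}

\maketitle

\section{Introduction}

The indices in a composition series are invariants of a finite group, but
the indices in a maximal chain of arbitrary subgroups are not. Jordan at
first overlooked this distinction (see \cite{KZ} for the history), and the
statement he withdrew has since been recovered under various hypotheses.
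All groups in this paper are finite.

\begin{definition}
The \emph{steps} of a chain $H=A_0<\dots<A_r=G$ are the pairs
$A_{i-1}<A_i$, and its \emph{indices} are the numbers $[A_i:A_{i-1}]$,
viewed as a multiset. Following \cite{KZ}, $(G,H)$ has the \emph{Jordan
property} if all maximal chains from $H$ to $G$ have the same indices. We
write $\kappa(G,H)$ for the least number of cycles of an element of $G$ on
$G/H$.
\end{definition}

Ritt \cite{R} proved the Jordan property when $\kappa(G,H)=1$. His
transitive cyclic subgroup was later replaced by an abelian one \cite{M}
and by a quasi-Hamiltonian one \cite{KZ}; see also \cite{KrZ,MP}. The case
$\kappa(G,H)=2$ is due to Kuperberg and Zieve \cite{KZ} and to Muzychuk
and Pakovich \cite{MP}. Both papers show that the property can fail when
$\kappa(G,H)=3$, and we know of no positive result beyond two cycles. Our
first theorem applies to any number of cycles.

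\begin{thm}\label{logthm}
There is an absolute constant $C$ such that, if $\kappa(G,H)\le k$, then
any two maximal chains from $H$ to $G$ have the same indices after
deleting at most $C\log k$ indices from each. In particular their lengths
differ by at most $C\log k$.
\end{thm}

The second says which indices can be affected, and provides exact
invariants for every $k$.

\begin{thm}\label{cubethm}
There is an absolute constant $C$ such that, if $\kappa(G,H)\le k$ and the
integer $n>Ck^3$ is not a perfect power, then the product of those indices
which are powers of $n$ is the same for all maximal chains from $H$ to $G$.
\end{thm}

We will see that $\log k$ and $k^3$ are the true orders of magnitude, and
that already for $k=4$ an arbitrarily large index $n^2$ can be traded for
$n,n$. We do not determine the best values of the constants.

On the basis of computer searches, Kuperberg and Zieve suggested that the
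counterexamples with three cycles might be finite in number, and that it
might be possible to classify them. We carry out the classification. Call
the following two permutation groups \emph{exceptional}:
\begin{itemize}
\item $S_4$ on the $12$ cosets of $\gen{(12)}$, where the maximal chains
have indices $\{3,4\}$ and $\{2,2,3\}$;
\item $S_3\wr S_2$ on the $18$ cosets of the subgroup $S_2\times S_2$ of
the base group, where they have indices $\{2,9\}$ and $\{2,3,3\}$.
\end{itemize}
The largest element orders are $4$ and $6$, and each group has a
semiregular element of that order, so $\kappa=3$ in both cases. The first
group appears in \cite{KZ}.

\begin{thm}\label{threethm}
Suppose $\kappa(G,H)\le3$. Then $(G,H)$ fails to have the Jordan property
if and only if there are groups $H\le K<L\le G$ such that $L$ induces an
exceptional group on $L/K$. In that event exactly two multisets of indices
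occur. One is obtained from the other by replacing a single $4$ by $2,2$
(if $[L:K]=12$) or a single $9$ by $3,3$ (if $[L:K]=18$).
\end{thm}

We deduce this from the three-cycle analogue of \cite[Thm.~1.4]{KZ}:

\begin{thm}\label{diamond}
Let $A,B$ be distinct maximal subgroups of $G$ such that $H:=A\cap B$ is
core-free and $\kappa(G,H)\le3$. Up to interchanging $A$ and $B$, one of
the following holds:
\begin{enumerate}
\item $G=AB$, and $H$ is maximal in both $A$ and $B$;
\item $G$ is a Frobenius group $C_p\rtimes C_d$ with $p$ prime and
$d\in\{2,3\}$, and $A,B$ are complements;
\item $G=S_4$ and $A,B$ are point-stabilizers, or $G=\PSL_3(2)$ and $A,B$
are the stabilizers of an incident point and line;
\item $G=S_4$ with $A\cong S_3$ and $B\cong D_8$, or $G=S_3\wr S_2$ with
$A\cong D_8$ and $B$ the base group; here $G$ is exceptional on $G/H$.
\end{enumerate}
\end{thm}

Theorems~\ref{logthm} and \ref{cubethm} rely on the classification of
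finite simple groups, but Theorems~\ref{threethm} and \ref{diamond} do not.

Decompositions of a cover of curves correspond to chains in its monodromy
group, and a generator of a tame inertia group has one cycle for each
point of the fiber. Thus we obtain:

\begin{cor}
Let $f$ be a nonconstant separable map between smooth, projective,
geometrically irreducible curves over a field. Suppose some geometric
fiber of $f$ is tame and has at most $k$ points; for instance, $f$ could
be a complex rational function with $k$ distinct poles. Then the degrees
in any two decompositions of $f$ into indecomposable maps are related as
in Theorems~\ref{logthm} and \ref{cubethm}. If $k\le3$, they agree up to
order and at most one exchange $4\leftrightarrow2,2$ or
$9\leftrightarrow3,3$.
\end{cor}

The next section contains generalities on chains.
Section~\ref{secthree} treats three cycles. In Section~\ref{secsimple} we
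study transitive powers of simple groups, and in Sections~\ref{seclog} and
\ref{seccube} we prove Theorems~\ref{logthm} and \ref{cubethm}. The last
section gives the examples. Logarithms are to base $2$, and all implied
constants are absolute.

\section{Chains and normal subgroups}

Let $c(g,X)$ be the number of cycles of $g$ on $X$. If the cycle lengths
on $X$ and $Y$ are $a_i$ and $b_j$, then
$c(g,X\times Y)=\sum\gcd(a_i,b_j)$. Hence
\[
c(g,X\times Y)\ge c(g,X)\,c(g,Y)\quad\text{and}\quad c(g,X\times X)\ge|X|.
\]
Also $c(g^s,X)\le s\,c(g,X)$.

\begin{lemma}\label{count}
Let $H\le K\le G$ and $g\in G$. There is a cycle of $g$ on $G/K$, say of
length $a$, and a conjugate $g'\in K$ of $g^a$, such that
$c(g,G/H)\ge c(g,G/K)\,c(g',K/H)$. In particular
$\kappa(G,H)\ge\kappa(G,K)\,\kappa(K,H)$.
\end{lemma}

\begin{proof}
If the cycle through $xK$ has length $a$, then the cycles on $G/H$ lying
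over it correspond to the cycles of $x^{-1}g^ax$ on $K/H$. Choose $x$ to
minimize their number.
\end{proof}

The next lemma is a form of Schreier's refinement argument; compare
\cite[\S2]{MP}. Let $N\trianglelefteq G$. We say a step $A'<A$ of a
maximal chain is \emph{avoided} by $N$ if $A\cap N\le A'$, and
\emph{covered} by $N$ otherwise. A permutation group is
\emph{subprimitive} if it is a nontrivial normal subgroup of a primitive
group on the same set.

\begin{lemma}\label{project}
Let $H=A_0<\dots<A_r=G$ be a maximal chain. After deleting repetitions:
\begin{enumerate}
\item the groups $A_iN$ form a maximal chain from $HN$ to $G$, whose steps
correspond to the avoided steps $A'<A$, with $AN/A'N\cong A/A'$ as
$A$-sets;
\item the groups $H(A_i\cap N)$ form a chain from $H$ to $HN$, whose steps
$D'<D$ correspond to the covered steps $A'<A$, with $D/D'\cong A/A'$ as
$D$-sets; moreover $D\cap N=A\cap N$ induces a subprimitive group on this
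set.
\end{enumerate}
\end{lemma}

\begin{proof}
For an avoided step we have $A\cap N=A'\cap N$ and $A\cap A'N=A'$. Thus
$A/A'\to AN/A'N$ is bijective, and $AN$ is primitive on $AN/A'N$ because
$A$ is. For a covered step, maximality gives $A=A'(A\cap N)$. Thus
$AN=A'N$, and $H(A\cap N)$ is transitive on $A/A'$ with stabilizer
$H(A'\cap N)$.
\end{proof}

\begin{lemma}\label{cores}
Let $A,B$ be distinct maximal subgroups of $G$ with $A\cap B$ core-free.
If $\Core_G(B)\ne1$, then $G=AB$ and $A\cap B$ is maximal in $A$.
\end{lemma}

\begin{proof}
We have $G=A\Core_G(B)$, so $A$ and $G$ induce the same group on $G/B$.
\end{proof}

We use Netto's induction, as in \cite[Lemma~2.1]{KZ}, in the following
form. Given a function $w$ from the positive integers to an abelian group,
the \emph{weight} of a chain is the sum of $w$ over its indices.

\begin{lemma}\label{netto}
Suppose two maximal chains from $H$ to $G$ have different weights, and
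that this happens in no proper subinterval. Let $A,B$ be their
second-largest terms. Then $A\ne B$ and $A\cap B=H$, and no maximal chain
through $A$ has the same weight as one through $B$.
\end{lemma}

\begin{proof}
All maximal chains through $A$ have the same weight, and likewise for $B$.
If $A\cap B>H$, then maximal chains from $A\cap B$ to $G$ through $A$ and
through $B$ have equal weights. Extending both by one maximal chain from
$H$ to $A\cap B$ gives a contradiction.
\end{proof}

A \emph{full cycle} is a permutation with only one cycle. We recall three
classical theorems (see \cite{DM}). A primitive group of composite degree
containing a full cycle is $2$-transitive (Schur). A transitive group of
prime degree $p$ is $2$-transitive or lies in $\AGL_1(p)$ (Burnside). A
$2$-transitive group has a unique minimal normal subgroup, which is either
elementary abelian and regular, or simple and primitive (Burnside).

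\begin{lemma}\label{schur}
If a primitive group contains a full cycle and has an imprimitive normal
subgroup $N\ne1$, then the group is $S_4$ and $N=V_4$.
\end{lemma}

\begin{proof}
The degree is composite, so the group is $2$-transitive, and hence lies in
$\AGL_d(p)$ with $d\ge2$. A $p$-element of $\AGL_d(p)$ has order less than
$p(d+1)$. Thus $p^{d-1}<d+1$, which forces $p=d=2$.
\end{proof}

\section{Transitive groups with an element having at most three cycles}
\label{secthree}

We first prove Theorem~\ref{diamond}. Put $X=G/A$ and $Y=G/B$. As in
\cite[\S5]{KZ}, view $G/H$ as the edge set of a bipartite graph $\Gamma$
with sides $X$ and $Y$. This graph is connected, its valencies
$d_X=[A:H]$ and $d_Y=[B:H]$ are at least $2$, and it is complete precisely
when $G=AB$.

Fix $g\in G$ with at most three cycles on the edges. A cycle of edges
which joins vertex cycles of lengths $a$ and $b$ is a disjoint union of
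complete bipartite graphs. Their sides are orbits of a subgroup of
$\gen g$, and have sizes $a/\gcd(a,b)$ and $b/\gcd(a,b)$.

Suppose first that $G\ne AB$. By Lemma~\ref{cores}, $G$ is faithful on
both $X$ and $Y$. Call two vertices \emph{twins} if they have the same
neighbors. This relation is $G$-invariant, so by primitivity $\Gamma$ has
no twins. If $d_X=d_Y=2$ then $\Gamma$ is a polygon, so $G$ is dihedral
and primitivity gives (2).

\begin{case1}
If $G\ne AB$ and $g$ is a full cycle on $X$, then \textup{(2)} or
\textup{(3)} holds.
\end{case1}

\begin{proof}
Let $a=|X|$, let the cycles on $Y$ have lengths $b_j$, and let $e_j$ cycles
of edges meet the $j$th of these. By faithfulness $a=\lcm(b_j)$. Thus
$d_X=\sum e_j\le3$, and $d_Y=e_ja/b_j$ for every $j$.

If the $e_j$ are not all equal, we may assume $(e_1,e_2)=(2,1)$. Then
$a=b_1=2b_2$ and $d_Y=2$, so $Y$ is the edge set of a cubic graph on $X$.
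Since $a$ is composite, $G$ is $2$-transitive on $X$, so this graph is
$K_4$. But then $G$ is imprimitive on $Y$.

So the $e_j$ are equal, whence $b_j=a$ and $e_j=d_Y\ge2$. Therefore $g$ is
a full cycle on $Y$, and we may assume $d_X=d_Y=3$. If $G$ is not
$2$-transitive on $X$, then $G\le\AGL_1(a)$ with $a$ prime, which gives
(2). Otherwise any two points of $X$ have the same number $\lambda$ of
common neighbors, where $\lambda(a-1)=6$ and $a>3$. Hence either $a=4$ and
$G=S_4$, or $a=7$ and $\Gamma$ is the incidence graph of the Fano plane.
This gives (3).
\end{proof}

\begin{case2}
If $G\ne AB$ and $g$ is a full cycle on neither $X$ nor $Y$, then
$d_X=d_Y=2$.
\end{case2}

\begin{proof}
The quotient $\Gamma/\gen g$ is connected, with at most three edges and at
least two vertices on each side. So it is a path $X_1,Y_1,X_2,Y_2$. As
there are no twins, each vertex of $Y_1$ has exactly one neighbor in
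$X_1$, and each vertex of $X_2$ has exactly one neighbor in $Y_2$.

The group $\gen g$ induces a regular group on $Y_1$. The neighborhoods in
$Y_1$ of vertices $x_1\in X_1$ and $x_2\in X_2$ are orbits of subgroups of
the coprime orders $d_X$ and $d_X-1$, so they share at most one point.
Hence no quadrilateral passes through $x_1$, and by transitivity $\Gamma$
has no quadrilaterals. The edges between $X_2$ and $Y_1$ form copies of
$K_{d_Y-1,d_X-1}$, so by symmetry we may assume $d_X=2$.

Now $X$ is the edge set of a graph on $Y$, in which the edges meeting
$Y_2$ form the single cycle $X_2$. These edges make up complete bipartite
graphs, each having $d_Y-1$ vertices in $Y_2$. If $d_Y>2$, such vertices
are twins in the graph on $Y$, contrary to primitivity.
\end{proof}

\begin{case3}
If $G=AB$ and $H$ is not maximal in $B$, then \textup{(4)} holds.
\end{case3}

\begin{proof}
Here $B$ is transitive but imprimitive on $X$, and $G$ is faithful on $X$
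by Lemma~\ref{cores}. Let $a_i$ and $b_j$ be the cycle lengths of $g$ on
$X$ and $Y$. Then $\sum_{i,j}\gcd(a_i,b_j)\le3$, and faithfulness gives
$b_j=\lcm_i\gcd(a_i,b_j)$. It follows that $|Y|=\sum b_j\le3$. Since $|X|$
is composite, $G$ does not embed in $S_3$, so $\Core_G(B)\ne1$. If $g$ is
a full cycle on $X$, then Lemma~\ref{schur} gives $G=S_4$ and $B=D_8$.

Otherwise the above relations force $|Y|=2$ and $g\notin B$, and $g$ has
two cycles on $X$, one of odd and one of even length. So $|X|$ is odd and
$g^2\in B$ has three cycles on $X$. Let $Z$ be a nontrivial block system
for $B$ on $X$ such that $B$ is primitive on $Z$, and let $Z'$ be its
image under $g$. Since $G$ is primitive, $Z\ne Z'$, and the common
refinement of $Z$ and $Z'$ is trivial. Thus $X$ embeds in $Z\times Z'$.

If $X\ne Z\times Z'$, then Cases 1 and 2 apply to $B$ acting on $X$. As
$|X|$ is odd, either $B=C_p\rtimes C_3$ and $|X|=3p$, or $B=\PSL_3(2)$ and
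$|X|=21$. In the first case $C_p$ is an intransitive normal subgroup of
$G$, which is impossible. In the second, $g$ has order $14$. But $G$
embeds in $\Aut(B)=\PGL_2(7)$, which has no element of that order.

So $X=Z\times Z'$. The $\gen{g^2}$-sets $Z$ and $Z'$ are isomorphic, so
$|Z|\le c(g^2,X)=3$, whence $|Z|=3$. Thus $G$ is a primitive subgroup of
$S_3\wr S_2$ of degree $9$, so it is $C_3^2\rtimes C_4$ or the whole
group. Since $g$ has two cycles, it has order $6$, which excludes the
former. Finally $B$ preserves $Z$ and $Z'$, so it is the base group.
\end{proof}

This proves Theorem~\ref{diamond}.

\begin{proof}[Proof of Theorem~\ref{threethm}]
In (1)--(3) of Theorem~\ref{diamond}, the chains $H<A<G$ and $H<B<G$ are
maximal and have the same indices. So Lemmas~\ref{count} and \ref{netto}
show that any failure of the Jordan property yields $K$ and $L$ as in the
statement.

Conversely, suppose $K$ and $L$ exist, and let $c(g,G/H)\le3$. By
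Lemma~\ref{count}, $g$ has one cycle on $G/L$, and three on both $G/K$ and
$G/H$.

We first reduce to the case $K=H$, by an argument from \cite{MP}. Let
$K'\le K$ be minimal over $H$, let $N=\Core_G(K')$, and let $o$ be the
order of $g$ on $G/K'$. For each prime $p$, some cycle on $G/K'$ has
length with the same $p$-part as $o$. Only one cycle on $G/H$ lies over
it, so $g^o\in N$ has an orbit on $G/H$ whose length is divisible by the
$p$-part of $[K':H]$. The $N$-orbits all have the same length, so $HN=K'$.
By Lemma~\ref{project}, the indices of any maximal chain from $H$ to $G$
consist of $[K':H]$ and the indices of a maximal chain from $K'$ to $G$.
So we may replace $H$ by $K'$, and by induction assume $K=H$. We may also
assume that $H$ is core-free.

Now let $N=\Core_G(L)$. It embeds in a power of the exceptional group, so
it is solvable. It contains $g^{[G:L]}$, which has three cycles on $L/H$
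and so acts there as a semiregular element of order $4$ or $6$. If
$[L:H]=12$, then $N$ induces all of $S_4$. If $[L:H]=18$, then the image
of $N$ contains the unique minimal normal subgroup $C_3^2$, so the
$N$-orbits have length divisible by both $6$ and $9$. In either case
$HN=L$.

Consider a maximal chain from $H$ to $G$. The indices of the steps avoided
by $N$ do not depend on the chain, by Lemma~\ref{project} and Ritt's
theorem for $(G,L)$. The covered steps have prime power index, because $N$
is solvable, and the product of their indices is $12$ or $18$. Each of
these numbers has exactly two factorizations into prime powers, and both
arise from chains through $L$.
\end{proof}

\section{Transitive powers of a simple group}\label{secsimple}

For a nonabelian simple group $T$, let $\delta=\delta(T)$ be the least
index of a proper subgroup, and $\mu=\mu(T)$ the largest order of an
automorphism. We use the following facts.
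\begin{enumerate}
\item[(S1)] We have $\mu\le|T|^{0.44}$ \cite{Bo} and $\mu=O(|T|^{1/3})$
\cite{GMPS}. Also $\mu(A_m)=2^{o(m)}$, by Landau's theorem.
\item[(S2)] We have $\mu\le\delta$ for all but finitely many
non-alternating $T$ \cite[Thm.~1.1]{GMPS}.
\item[(S3)] At most two integers occur as degrees of $2$-transitive groups
with socle $T$ (see the list in \cite[Ch.~7]{C}).
\item[(S4)] There is an absolute $c_0>0$ such that, for non-alternating
$T$, a subgroup lying in two distinct maximal subgroups of $T$ has index
at least $c_0\mu^{3/2}$.
\end{enumerate}
To see (S4), note that the values of $\delta$ and the bounds on $\mu$
tabulated in \cite{GMPS} give $\mu=O(\delta^{2/3})$, unless $T=\PSL_s(q)$,
or $s=4$ and $T=\PSU_4(q)$. For these groups $\mu=O(q^{s-1})$. The lists
of large maximal subgroups in \cite[\S4]{AB} show that, for a small
absolute $c_1>0$, a maximal subgroup of index below $c_1q^{3(s-1)/2}$ is
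the stabilizer of a point or hyperplane (in the linear case), or of a line
when $s=4$ (totally isotropic in the unitary case). Two distinct such
stabilizers meet in a subgroup of index at least $q^2$ if $s=2$, and at
least $q^{2s-3}$ if $s\ge3$. This gives (S4).

An automorphism of $T^r$ has order at most $\mu^r$, since an orbit of $s$
factors contributes at most $s\mu\le\mu^s$. The centralizer of a
transitive group $T^r$ in the symmetric group is a section of $T^r$.
Hence a permutation normalizing a transitive $T^r$ has order at most
$\mu^{2r}$.

\begin{lemma}\label{subsets}
There is an absolute $\epsilon\in(0,1/4)$ such that, if
$2\le j\le\epsilon m$, then every $h\in S_m$ has at least
$\bigl(3^j\binom mj\bigr)^{3/8}$ cycles on the $j$-element subsets.
\end{lemma}

\begin{proof}
Let $c_j$ be the number of cycles on $j$-sets. Then $c_l\le c_j$ for
$l\le j\le m/2$ \cite{LW}. Put $i=\lfloor j/2\rfloor$. There are at least
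$\binom mi$ cycles on ordered pairs of $i$-sets. The union of such a pair
has one of at most $j$ sizes, none exceeding $j$, and each set is the
union of at most $3^j$ pairs. Hence
\[
c_j\ge 6^{-j}\tbinom mi\ge6^{-j}\tbinom mj^{i/j},
\]
and $i/j\ge2/5$ unless $j=3$. If $h$ has $t$ cycles on points, the longest
having length $a\ge m/t$, then
$c_3\ge\max\bigl(\binom t3,\binom a3/a\bigr)$, which is at least a
constant times $m^{6/5}$. So in all cases
$c_j\ge C_1^{-j}\binom mj^{2/5}$ with $C_1$ absolute. Since
$\binom mj\ge\epsilon^{-j}$, it suffices to take
$\epsilon^{-1/40}\ge3C_1$.
\end{proof}

Fix such an $\epsilon$. For large $m$, call $W\le A_m$ \emph{big} if it
contains the alternating group on more than $(1-\epsilon)m$ points. Then
$W$ contains the alternating group $E(W)$ on its longest orbit; let $S(W)$
be the complement of that orbit. A big normal subgroup of $W$ has the same
longest orbit. By \cite[Thm.~5.2A]{DM}, for large $m$,
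\begin{equation}\label{nonbig}
\text{a subgroup of $A_m$ which is not big has index at least }
\tbinom m{\lfloor\epsilon m\rfloor}\ge2^{\epsilon m}.
\end{equation}

Let $N=T_1\times\dots\times T_r$ with each $T_i\cong T$. For $W\le N$,
write $W_i$, $W_i^+$ and $W_i^-$ for the projections to $T_i$ of $W$,
$W\cap(T_1\cdots T_i)$ and $W\cap(T_i\cdots T_r)$. Then $W_i^\pm$ is
normal in $W_i$, and
\begin{equation}\label{pm}
|W|=\prod|W_i^+|=\prod|W_i^-|,\qquad [W_i^+,W_i^-]\le W\cap T_i.
\end{equation}
If $\ell(N,W)$ denotes the greatest length of a chain from $W$ to $N$, it
follows that $\ell(N,W)\le\sum\ell(T_i,W_i^\pm)$ for either sign.

\emph{In the next two lemmas, $N$ acts faithfully and transitively on a
set $\Delta$ with point-stabilizer $R$, and $u\in\Sym(\Delta)$ normalizes
$N$ and has at most $k$ cycles.} Let $I=\{i:R_i=T_i\}$ and $r'=r-|I|$. Let
$X_i\cong T_i/R_i$ be the set of orbits of $\prod_{l\ne i}T_l$ on
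$\Delta$. Then $u$ permutes the $X_i$, and $\Delta\to\prod X_i$ is
surjective and $u$-equivariant. If $u$ permutes $s$ of the $X_i$
cyclically, then $u^s$ acts on their product as a diagonal element
$(h,\dots,h)$.

\begin{lemma}\label{factors}
We have $r'=O(\log 2k)$.
\end{lemma}

\begin{proof}
For $i\notin I$ we have $|X_i|\ge5$. Consider a $u$-orbit of $s\ge2$ such
indices. The element $(h,\dots,h)$ has at least $5$ cycles on the first
two coordinates, and each further coordinate may or may not equal the
first. So $u$ has at least $5\cdot2^{s-2}/s\ge2^{s/2}$ cycles on the
product. The bound $2^{s/2}$ also holds for $s=1$, unless $u$ is a full
cycle on $X_i$.

Suppose the latter happens for $v$ indices. For each of them, a primitive
quotient of the $\gen{T_i,u}$-set $X_i$ contains a full cycle and has a
normal subgroup $T$, so it is $2$-transitive with socle $T$. By (S3), at
least $v/2$ of these quotients have the same size. Therefore
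$k\ge2^{(r'-v)/2}\,5^{v/2-1}$.
\end{proof}

\begin{lemma}\label{length}
If $u$ has order at most $\mu^r$, then $\ell(N,R)=O(\log2k)$.
\end{lemma}

\begin{proof}
Suppose first that $T$ is not an alternating group of large degree. By
(S2), $\mu\le C_2\delta$ with $C_2$ absolute. For $i\in I$, each of
$R_i^\pm$ is $1$ or $T_i$, and by \eqref{pm} and faithfulness one of them
is $1$. Choose the sign so that $R_i^\pm=1$ for at least half of the
$i\in I$. For $i\notin I$ put $x_i=[T_i:R_i^\pm]/\delta\ge1$. Then
\[
\ell(N,R)\le|I|\log|T|+\sum_{i\notin I}(1+\log x_i),
\]
while (S1) gives
\[
k\ge|\Delta|/\mu^r\ge|T|^{0.06|I|}\,C_2^{-r'}\prod_{i\notin I}x_i.
\]
The result follows from Lemma~\ref{factors}.

Now let $T=A_m$ with $m$ large. Call $i$ \emph{tame} if $R\cap T_i$ is
big; this property is preserved by $u$. For tame $i$ put $S_i=S(R_i)$,
$E_i=E(R_i)$ and $j_i=|S_i|$, so that $E_i\le R$ and $j_i\ge1$. Let $N_0$
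be the product of the tame factors, and $N_1$ the product of the remaining
$r_1$ factors.

The group $N_1$ is transitive on the set $\Delta_1$ of $N_0$-orbits, and
its point-stabilizer $Q$ is the projection of $R$. We claim that
$Q\cap T_i$ is not big for any non-tame $i$. Otherwise put
$E=E(Q\cap T_i)$. Then $R\cap(N_0\times E)$ projects onto $E$, and modulo
$\prod E_l$ it lies in $\prod(R_l/E_l)\times E$, where $l$ runs over the
tame indices. Since $|R_l/E_l|\le j_l!<|E|$, the simple group $E$ is not a
section of $\prod(R_l/E_l)$. Hence $E\le R$, so $i$ is tame, a
contradiction.

By \eqref{pm}, therefore, $Q_i^+$ and $Q_i^-$ are not both big. So
\eqref{nonbig} gives $|\Delta_1|^2\ge2^{\epsilon mr_1}$. As $u$ has order
at most $\mu^{2r_1}$ on $\Delta_1$, and $\mu=2^{o(m)}$, we conclude that
$mr_1=O(\log k)$.

For tame $i$, sending a point of $X_i$ with stabilizer $W$ to $S(W)$ maps
$X_i$ onto the set of $j_i$-subsets. If $i$ lies in a $u$-orbit of length
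$s$, then $u^s$ acts on these subsets as an element of $S_m$. By
Lemma~\ref{subsets}, $u$ has at least $2^{s(j_i-1)/2}/s$ cycles on the
product over this orbit. Multiplying over the tame orbits gives
$\log k\ge\sum(j_i-1)/2-r'$. Hence $\sum j_i=O(\log2k)$.

Finally, chains of subgroups of $S_n$ have length less than $2n$
\cite{Ba}. Let $F$ consist of three points outside $S_i$. A group $W$
between $E_i$ and $A_m$ is generated by $E_i$ and $W\cap\Sym(S_i\cup F)$,
so $\ell(T_i,E_i)\le2(j_i+3)$. Thus
\[
\ell(N,R)\le2mr_1+\sum2(j_i+3)=O(\log2k).\qedhere
\]
\end{proof}

\section{The number of exceptional indices}\label{seclog}

We prove Theorem~\ref{logthm} by sorting the steps of a chain according to
a chief series. The following result deals with one chief factor.

\begin{prop}\label{level}
Let $J=HN$, where $N\trianglelefteq J$ is a direct power of a simple
group, and suppose $c(u,J/H)=k$ for some $u\in J$. Consider the chains
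$H=D_0<\dots<D_s=J$ in which each $D_i\cap N$ induces a subprimitive group
on $D_i/D_{i-1}$. Any two of them have the same indices after deleting
$O(\log2k)$ indices from each.
\end{prop}

\begin{proof}
We may assume $J$ is faithful on $\Delta=J/H$.

Suppose $N$ is an elementary abelian $p$-group, so that $J$ acts on
$\Delta\cong N$ by affine maps. Write $u=u_1u_2$, where $u_1$ and $u_2$
are the $p'$-part and the $p$-part of $u$. Taking a fixed point of $u_1$
as origin, $\Delta$ is a direct sum of simple $\gen{u_1}$-modules, say $L$
of them. The groups $D_i\cap N$ are submodules, so $s\le L$.

If $u_2=1$ then $k\ge2^L$. Otherwise, since $u_2$ centralizes $u_1$,
either some summand is trivial or two summands are isomorphic. In both
cases $c(u_1,\Delta)\ge p\,2^{L-2}$. We may view $u_2$ as a unipotent
automorphism of the $\gen{u_1}$-module $\Delta\oplus\F_p$ of length $L+1$,
so its order is less than $p(L+1)$. Hence $k\ge2^{L-2}/(L+1)$. Thus
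$s=O(\log2k)$, and we may delete all the indices.

Now suppose $N=T^r$ is nonabelian. Let $Z$ be the centralizer of $N$ in
$\gen u$. It is semiregular on each $J/D_i$. The group $N$ is faithful on
the set $\Delta/Z$ of $Z$-orbits, because the kernel is both perfect and
abelian. Moreover $u$ has order at most $\mu^r$ on $\Delta/Z$, so
Lemma~\ref{length} applies to this set. Write
\[
[D_i:D_{i-1}]=e_if_i,\qquad e_i=[Z\cap D_i:Z\cap D_{i-1}],
\]
so that $\prod e_i=|Z|$. The sets $(J/D_i)/Z$ are successive quotients of
the $N$-set $\Delta/Z$, and the ratios of their sizes are the $f_i$. Hence
only $O(\log2k)$ of the $f_i$ exceed $1$.

If $e_i>1$, then the subprimitive group $P$ induced by $D_i\cap N$ is
centralized by a semiregular cyclic group of order $e_i$. So distinct
points have equal stabilizers in $P$. This relation is invariant under the
primitive overgroup, so $P$ is regular. It is therefore a minimal normal
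subgroup of that overgroup, say $P\cong U^b$ with $U$ simple. If $U$ is
abelian, then $e_i$ is prime. If not, then elements of $D_i$ have order at
most $\mu(U)^{2b}\le|P|^{0.88}$ on $D_i/D_{i-1}$, so that
$\kappa(D_i,D_{i-1})\ge e_i^{0.12}$. By Lemma~\ref{count}, the product of
the $e_i$ of this second kind has $O(\log k)$ prime factors.

Delete the steps with $f_i>1$ and those of the second kind. What remains
is the multiset of prime factors of $|Z|$, with $O(\log2k)$ terms removed.
Since $Z$ does not depend on the chain, the result follows.
\end{proof}

The proposition allows a bounded error even when $k=1$, and the first
exceptional group shows that this is necessary. We must prevent such
errors from accumulating.

Let $c(g,G/H)\le k$, fix a chief series $1=N_0<\dots<N_t=G$, and put
$H_j=HN_j$. Starting from $u_t=g$, use Lemma~\ref{count} to choose
$u_{j-1}\in H_{j-1}$ conjugate in $H_j$ to $u_j^{a_j}$, where $a_j$ is the
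length of a cycle of $u_j$ on $H_j/H_{j-1}$, in such a way that
\begin{equation}\label{prodk}
\prod_j k_j\le k,\qquad\text{where }k_j:=c(u_j,H_j/H_{j-1}).
\end{equation}

Let $\cA$ be a maximal chain from $H$ to $G$. A step has \emph{level} $j$
if it is covered by $N_j$ and avoided by $N_{j-1}$. By
Lemma~\ref{project}, applied first to $N_{j-1}$ and then to $N_j$, the
steps of level $j$ yield a chain $\cA_j$ from $H_{j-1}$ to $H_j$ with the
same indices. Modulo $N_{j-1}$, this chain is of the kind considered in
Proposition~\ref{level}. Call $j$ \emph{bad} for $\cA$ if $k_j=1$ and
$\cA_j$ is not maximal.

Let $A'<A$ be a step of index $3$ avoided by $N_j$. Then $H_j$ fixes a
point of $AN_j/A'N_j$, so it acts there through a group of order at most
$2$. Call $u_j$ \emph{clean} if it acts trivially on all these sets. The
element $u_t$ is vacuously clean.

\begin{claim}\label{clean}
Suppose $k_j=1$. If $u_j$ is clean or $[H_j:H_{j-1}]$ is even, then
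$u_{j-1}$ is clean.
\end{claim}

\begin{proof}
Here $a_j=[H_j:H_{j-1}]$. In both cases $u_j^{a_j}$, and hence $u_{j-1}$,
is trivial on the steps of index $3$ avoided by $N_j$. It is also trivial
on $H_j/H_{j-1}$, and hence on the steps of level $j$.
\end{proof}

\begin{claim}\label{bad}
If $j$ is bad, then $u_j$ is not clean and $[H_j:H_{j-1}]$ is even.
\end{claim}

\begin{proof}
Factoring out $N_{j-1}$, we may assume $j=1$; write $N=N_1$. There is a
covered step $A'<A$ such that $D=H(A\cap N)$ is imprimitive on $A/A'$.
Since $u_1$ is a full cycle on $HN/H$, some power $v\in D$ of $u_1$ is a
full cycle on $D/H$, and hence on $A/A'$. By Lemma~\ref{schur}, the groups
$A$, $A\cap N$ and $D$ induce $S_4$, $V_4$ and $D_8$ on $A/A'$. In
particular $4$ divides $[HN:H]$.

Let $\theta\colon A\to S_4/V_4\cong S_3$ be the resulting homomorphism.
Then $\theta(A')=S_3$ and $\theta(A\cap N)=1$, while
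$\theta(H)=\gen{\theta(v)}$ has order $2$. So $\cA$ has a step $B'<B$,
with $B\le A'$, such that $\theta(B)=S_3$ and $\theta(B')=\theta(H)$. By
maximality $B'=B\cap\theta^{-1}(\theta(H))$. Thus this step has index $3$
and is avoided by $N$. Write $v=hn$ with $h\in H$ and $n\in A\cap N$. Then
$v$ acts on $BN/B'N$ as $h$ acts on $B/B'$, namely as a transposition.
Hence $u_1$ is not clean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{logthm}]
Let $j$ decrease from $t$ to $1$. By the two claims, each bad level turns
an unclean element into a clean one, and a clean element can become
unclean only at a level with $k_j\ge2$. By \eqref{prodk} there are at most
$\log k$ levels with $k_j\ge2$. So each maximal chain has at most $\log k$
bad levels.

Now compare two maximal chains level by level. If $k_j=1$ and $j$ is bad
for neither, then by Ritt's theorem for $(H_j,H_{j-1})$ they have the same
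indices at level $j$. There are at most $3\log k$ other levels, and at
each of them Proposition~\ref{level} requires $O(1+\log k_j)$ deletions.
By \eqref{prodk} the total is $O(\log k)$.
\end{proof}

\section{The size of the exceptional indices}\label{seccube}

We need two consequences of the O'Nan--Scott theorem \cite[Ch.~4]{DM}.
First, the degree of a primitive group is a power of the orbit length of
any simple subnormal subgroup of its socle. Second, if the socle is a
nonabelian group $T^b$, then either $b\ge2$ and the degree is at least
$|T|^{b/2}$, or the socle is the unique minimal normal subgroup and its
point-stabilizer is a product of nontrivial proper subgroups of the simple
factors, all having the same index.

\begin{lemma}\label{base}
Let $N=T_1\times\dots\times T_r\trianglelefteq G$, and suppose
$[T_i:H\cap T_i]\le d$ for all $i$. In a maximal chain from $H$ to $G$,
the index of any step covered by $N$ is a power of an integer at most $d$.
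\end{lemma}

\begin{proof}
Let the step be $A'<A$, and put $W=A\cap N$ and $V=A'\cap N$. Take the
least $i$ such that $W\cap(T_1\cdots T_i)$ is nontrivial on $A/A'$. This
group is normal in the transitive group $W$, so all its orbits have length
$[W_i^+:V_i^+]\le d$. Its image is a nontrivial subnormal subgroup of a
primitive group, so it contains a simple subnormal subgroup of the socle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubethm}]
Let $C$ be large. Put $w(n^a)=a$, and $w(x)=0$ if $x$ is not a power of
$n$. Since $n$ is not a perfect power, $w$ is additive on the powers of
any one integer, and vanishes on the powers of integers less than $n$.

Take a counterexample with $[G:H]$ minimal and $H$ core-free. By
Lemmas~\ref{count} and \ref{netto}, $H=A\cap B$ for distinct maximal
subgroups $A,B$, and maximal chains through $A$ and through $B$ have
different weights. By Lemma~\ref{cores} we may assume $A$ is core-free,
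so that $G$ is a primitive group on $G/A$.

Let $N$ be a minimal normal subgroup of $G$. By Lemma~\ref{project} and
minimality, the steps avoided by $N$ have the same total weight in all
maximal chains. The covered indices always have product $[HN:H]$. We
therefore get a contradiction if either
\begin{enumerate}
\item[(a)] there is one integer of which all possible covered indices are
powers, or
\item[(b)] every possible covered index is a power of an integer less than
$n$.
\end{enumerate}
If $N$ is abelian then (a) holds. So $N=T_1\times\dots\times T_r$ with
$T_i\cong T$ nonabelian. By (b) and Lemma~\ref{base} we have
$|T|\ge n>Ck^3$; in particular $T$ is large.

Suppose the socle is $T^b$ with $b\ge2$ and $[G:A]\ge|T|^{b/2}$. As $G$
embeds in $\Aut(T^b)$, we get $k\ge(|T|^{1/2}/\mu)^b$. Then (S1) gives
$|T|=O(k^3)$, a contradiction. So $N$ is the unique minimal normal
subgroup, and $A\cap N=\prod M_i$ with $1<M_i<T_i$. Maximality of $A$
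implies that $A=N_G(A\cap N)$, and that $M_i$ is maximal among the proper
$N_A(T_i)$-invariant subgroups of $T_i$. Hence $M_i$ is either maximal in
$T_i$ or lies in two distinct maximal subgroups.

If $B$ is core-free, then in the same way $B\cap N=\prod M_i'$, and
$M_i'\ne M_i$ for some $i$ since $A\ne B$. Otherwise $N\le B$, and we put
$M_i'=M_i$. In both cases $R:=H\cap N$ is the product of the groups
$R_i=M_i\cap M_i'$.

If $N\le B$ and the $M_i$ are maximal, then every group between $R$ and
$N$ is a product of $M_i$'s and $T_i$'s, so (a) holds. In every other
case, $d:=\max_i[T_i:R_i]$ is attained at some $i$ for which $R_i$ lies in
two distinct maximal subgroups of $T_i$. Fix such an $i$. By (b) and
Lemma~\ref{base}, it remains to show that $d=O(k^3)$. By
Lemma~\ref{count}, some $u\in HN$ has at most $k$ cycles on
$HN/H\cong\prod T_l/R_l$.

Suppose $T$ is not alternating. Since $G$ embeds in $\Aut(N)$, (S2) gives
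$k\ge d\,\delta^{r-1}/\mu^r\ge d/\mu$. By (S4) we have $\mu=O(d^{2/3})$,
so $d=O(k^3)$.

Finally suppose $T=A_m$. By Lemma~\ref{factors}, $r=O(\log2k)$. For some
$s\le r$, the element $u^s$ normalizes $T_i$ and has at most $rk$ cycles
on $T_i/R_i$. If $R_i$ is not big, then \eqref{nonbig} and (S1) give
$rk\ge d/\mu^2\ge d^{1/2}$. If $R_i$ is big, then so are $M_i$ and $M_i'$,
and by the maximality property above they are the full stabilizers of
$S(M_i)$ and $S(M_i')$. So $S(R_i)$ is the union of these two sets, and if
$j$ is its size then $d\le3^j\binom mj$. Also $j\ge2$, as $R_i$ is not
maximal. Since $T_i/R_i$ maps onto the set of $j$-subsets,
Lemma~\ref{subsets} gives $rk\ge d^{3/8}$. In both cases
$d\le(rk)^{8/3}=O(k^3)$.
\end{proof}

\section{Examples and speculations}

\emph{Three cycles.} Both exceptional groups are monodromy groups of
complex rational functions with three poles. In $S_4$, take generators of
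orders $2,3,4$ with product $1$; they have $7,4,3$ cycles on the $12$
points. In $S_3\wr S_2$, take $x=((12),1)$ and an element $y$ of order $4$
such that $x$ and $y$ have no common fixed point in the action of degree
$9$. These generate the group, and $x,y,xy$ have $12,5,3$ cycles on the
$18$ points. In each case the numbers of cycles sum to the degree plus
$2$, so Riemann's existence theorem gives a cover of genus zero.

The finiteness suggested in \cite{KZ} holds in the sense of
Theorem~\ref{threethm}, but not literally: the imprimitive wreath product
of an exceptional group with any cyclic group again has $\kappa=3$.

\emph{Four cycles.} Let $G=S_n\wr S_2$ and $H=S_{n-1}\times S_{n-1}$, with
$n\ge3$. The maximal chains have indices $\{2,n^2\}$ and $\{2,n,n\}$, and
every proper subinterval has the Jordan property. The element of the base
group consisting of an $n$-cycle and an $(n-1)$-cycle has four cycles on
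$G/H$. So three is the largest number of cycles for which there are only
finitely many minimal counterexamples. The subgroup $C_n\times C_n$ has
two orbits on $G/H$, so the counterexamples having an abelian subgroup
with two orbits, also considered in \cite{KZ}, are unbounded.

\emph{Sharpness of Theorem~\ref{cubethm}.} Let $q\equiv1\pmod4$ be a prime
power, let $G$ be $\PGL_3(q)$ extended by a polarity, and let $H$ be a
Borel subgroup of $\PGL_3(q)$. A Singer cycle has $k=2(q+1)$ cycles on
$G/H$. The maximal chains through $\PGL_3(q)$ have indices
$\{2,\,q+1,\,q^2+q+1\}$, while $H<N_G(H)<G$ is maximal with indices
$\{2,n\}$, where $n=(q+1)(q^2+q+1)$. Here $n\equiv2\pmod4$ is not a
perfect power, and $n\sim k^3/8$.

\emph{Sharpness of Theorem~\ref{logthm}.} Let $W$ be the $t$-fold iterated
wreath product of the exceptional group of degree $12$, with
point-stabilizer $K$. There is a maximal chain from $K$ to $W$ of length
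$3t$. There is another, $W_0<\dots<W_{2t}$, whose steps induce $S_3$ and
$S_4$ in their natural actions. Put $G=W\wr S_2$ and $H=K\times K$. Then
there is a maximal chain of length $6t+1$ through $W\times W$, while
$H<W_0\wr S_2<\dots<W_{2t}\wr S_2$ is maximal of length $2t+1$.

The exceptional group has semiregular elements of orders $3$ and $4$, so
$W$ has semiregular elements of orders $3^t$ and $4^t$. Together these
give an element of $W\times W$ with $k=2\cdot12^t$ cycles on $G/H$, and
the two lengths differ by $4t=4\log_{12}(k/2)$. It may be that
$4\log_{12}k$ is always an upper bound for the difference in lengths, but
the methods of this paper do not reach that constant.

\end{document}
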